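# Reversible Transducers from Regular Transducer Expressions, One Operator at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regular transducer expressions (RTEs) describe the functions computed by deterministic two-way transducers. Dartois, Gastin, Govind and Krishna proved that the unambiguous semantics of an RTE of size $n$ and width $W$ is computed by a reversible two-way transducer with $2^{O(n^{2W})}$ states. Their proof constructs a parser and an evaluator for the whole expression.

We give a short proof that needs neither. It is a structural induction which treats all operators in the same way, and it yields $2^{O(n^{W+1})}$ states. A variant also proves their theorem on parsers and evaluators, and lowers the bound to $2^{O(n^{W})}$.

## 1 Introduction

Kleene's theorem is useful in practice because regular expressions can be compiled into small automata. For word transformations, the counterpart of the regular languages is the class of regular functions. It can be defined by two-way transducers or MSO transductions [7], by streaming string transducers [1], and by expressions [2, 5]. The expressions start from constant functions and use three groups of operators:

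1. sum, Cauchy product and Kleene star, the last two also with reversed output order;
2. the Hadamard product, which applies two functions to the same input;
3. the $k$-star and its reverse, which factorize the input and apply a function to every window of $k$ consecutive factors.

Dartois, Gastin, Govind and Krishna [4] bounded the cost of compiling such an expression $h$ into a reversible two-way transducer (2RFT). For their unambiguous semantics, $2^{O(|h|^{2\,\mathrm{wd}(h)})}$ states suffice. The width $\mathrm{wd}(h)$ is $1$ if only the first group of operators occurs.

Their proof encodes a complete parse of the input by parentheses. The parses of overlapping factors must be indexed and interleaved in a canonical order, and a reversible evaluator is designed for each operator. The parser is then squared and complemented to exclude ambiguous inputs, and separately uniformized.

**Our Contributions.** We prove the same theorem by resolving only the outermost operator and leaving the rest to the induction.

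1. **One induction step for all operators.** We mark the unique top-level decomposition of the input, write out the factors to which the arguments must be applied, and run the transducers of the arguments on them. For a $2$-star with argument $f$, this reads
$$
w\ \mapsto\ u_1\diamond u_2\,\#\,u_3\,\#\ \mapsto\ \langle u_1u_2\rangle\langle u_2u_3\rangle\ \mapsto\ f(u_1u_2)\,f(u_2u_3).
$$
Overlapping factors are copied before $f$ reads them, so no parses are interleaved.

2. **Why the induction is cheap.** Uniqueness of the top-level decomposition depends on the *domains* of the arguments, and not on their unambiguous domains. Domains have small nondeterministic automata. The subset construction is applied only to such automata, never to a transducer built earlier. Each level of the expression therefore multiplies the number of states by $2^{O(|h|^{\mathrm{wd}(h)})}$, and there are at most $|h|$ levels.

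3. **One test for ambiguity.** A word has a unique marking exactly when the marks in each gap between its letters are determined. This local test replaces squaring, complementation and uniformization.

The only results on transducers that we import are three general facts from [3], stated as Theorem 1. They do not concern expressions, and the proof in [4] uses all three as well.

**Related Work.** We know of no proof of the bound other than that of [4]. Structural induction, without a size analysis, is used in [5]. Chained iteration is expressed through marking, copying and composition in [2] and by Gastin [8]. Our induction step follows that pattern. What we add is that, for the semantics of [4], it can be carried out within the required number of states.

Lemma 2 is a bimachine construction in the tradition of [11, 6]. Lemma 3 is the stateless case of the translation of streaming string transducers in [3], and Lemma 4 is close to the evaluators for sum and star in [4]. We prove all three. From [4] we also take the use of $k$ parallel automata for the $k$-star and, in Section 8, the sorting of marks. Embedding register instructions in a regular specification, as we do there, also appears in Kleenex [10].

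**Structure of the paper.** Section 2 presents the machines and three lemmas about them. Section 3 defines expressions and states the results. Sections 4–6 describe the top-level decompositions for each group of operators, and Section 7 proves the main theorem. Section 8, which is not needed for that proof, treats the relational semantics.

## 2 Automata and Transducers

We write $\|A\|$ for the number of states of a machine $A$.

**Automata.** An NFA is a one-way nondeterministic automaton, possibly with several initial states. We use $\varepsilon$-transitions in constructions and then remove them, which adds no state. A regular expression $e$ with $\mathrm{nl}(e)$ occurrences of letters has a Glushkov automaton [9]. This NFA accepts $L(e)$, has $\mathrm{nl}(e)+1$ states, and has a single initial state, which no transition enters.

**Transducers.** We use the model of [3, 4]. A two-way transducer works on ${\vdash}w{\dashv}$, with its head between letters. A *forward* state reads the letter to the right of the head, and a *backward* state reads the letter to the left. A transition $p\xrightarrow{a\mid v}q$ reads $a$ and writes the word $v$, which we omit if it is empty. It leaves the head just right of $a$ if $q$ is forward, and just left of $a$ otherwise.

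An accepting run goes from the initial state $q_I$, left of $\vdash$, to the final state $q_F$, right of $\dashv$. Both states are forward. Among forward states, only $q_I$ may read $\vdash$, and only $q_F$ may be entered on $\dashv$.

The transducer is *one-way* if all its states are forward. It is *deterministic* if, on each letter, at most one transition leaves each state. It is *co-deterministic* if, on each letter, at most one transition enters each state. A *2RFT* is both deterministic and co-deterministic.

**Theorem 1** ([3, Theorems 1–3]).

1. *From 2RFTs with $n_1$ and $n_2$ states, one can construct a 2RFT with $n_1n_2$ states for the composition of their partial functions.*
2. *From a deterministic or co-deterministic one-way transducer with $n$ states, one can construct an equivalent 2RFT with at most $36n^2$ states.*

**Markings.** Let $M$ be a finite set of *marks*, disjoint from the input alphabet $\Sigma$, and let $\pi$ erase all marks. For $K\subseteq(\Sigma\cup M)^*$ and $w\in\Sigma^*$, let $\mathrm{sel}_K(w)$ be the element of $K\cap\pi^{-1}(w)$ if this set is a singleton. Otherwise $\mathrm{sel}_K(w)$ is undefined.

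**Lemma 2.** *From an NFA with $N$ states for $K$, one can construct a 2RFT with $2^{O(N)}$ states for $\mathrm{sel}_K$.*

*Proof.* Let $I$ and $F$ be the sets of initial and final states, and let $w=a_1\cdots a_n$. A word of $\pi^{-1}(w)$ has the form $z_0a_1z_1\cdots a_nz_n$ with $z_i\in M^*$. Define:

- $R_i$, the set of states reached from $I$ by a word of $M^*a_1\cdots M^*a_i$, with $R_0=I$;
- $C_i$, the set of states from which a word of $a_{i+1}M^*\cdots a_nM^*$ reaches $F$, with $C_n=F$;
- $Z(R,C)$, the regular set of words of $M^*$ that label a path from the set $R$ to the set $C$.

Then $Z(R_i,C_i)$ is exactly the set of values of $z_i$ over $K\cap\pi^{-1}(w)$. A set of tuples is a singleton if and only if all its coordinate projections are. So $\mathrm{sel}_K(w)$ is defined if and only if every $Z(R_i,C_i)$ is a singleton $\{z_i\}$, and it then equals $z_0a_1z_1\cdots a_nz_n$.

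The set $C_{i-1}$ is determined by $a_i$ and $C_i$. Hence a co-deterministic one-way transducer, with the sets $C_i$ as states, maps $w$ to $C_0a_1C_1\cdots a_nC_n$. The set $R_i$ is determined by $R_{i-1}$ and $a_i$. Hence a deterministic one-way transducer reading that word can keep $R_i$ in its state. It copies the letters $a_i$, replaces $C_i$ by $z_i$ if $Z(R_i,C_i)=\{z_i\}$, and blocks if this set is not a singleton. Each transducer has $2^N+2$ states, and Theorem 1 concludes. ∎

**Register programs.** A *program* has a finite set of registers, which hold words and are initially empty. To each input letter it associates an *update*, a simultaneous assignment $x:=\sigma(x)$ to all registers. Here $\sigma(x)$ is a word of registers and output letters. Updates must be *copyless*: each register occurs at most once in all the words $\sigma(x)$ together.

The value of an input word is the final content of a designated output register. When we describe an update, registers that we do not assign keep their contents.

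**Lemma 3.** *From a program with $r$ registers, one can construct an equivalent 2RFT with $2r+3$ states.*

*Proof.* Take forward states $q_I,s,q_F$ and, for each register $x$, a backward state $x^-$ and a forward state $x^+$. Let $o$ be the output register. The state $s$ loops on all input letters. The transitions on endmarkers are
$$
q_I\xrightarrow{\vdash}s,\qquad s\xrightarrow{\dashv}o^-,\qquad x^-\xrightarrow{\vdash}x^+,\qquad o^+\xrightarrow{\dashv}q_F .
$$
If the letter $a$ assigns $x:=v_0y_1v_1\cdots y_mv_m$, where the $y_i$ are registers and the $v_i$ are output words, add
$$
x^-\xrightarrow{a\mid v_0}y_1^-,\qquad y_i^+\xrightarrow{a\mid v_i}y_{i+1}^-\quad(1\le i<m),\qquad y_m^+\xrightarrow{a\mid v_m}x^+ .
$$
If $m=0$, add $x^-\xrightarrow{a\mid v_0}x^+$ instead. Since updates are copyless, each state has at most one outgoing and one incoming transition on each letter.

Start the machine in $x^-$ just right of a prefix ${\vdash}u$. By induction on $|u|$, it returns to that position in $x^+$, having written the content of $x$ after $u$. Apply this to $o$ and the whole input. ∎

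**Call lists.** Let $T_f$ and $T_g$ be 2RFTs over $\Sigma$. A *call list* is a possibly empty concatenation of blocks $\langle_i u\rangle_i$, with $i\in\{f,g\}$ and $u\in\Sigma^*$.

**Lemma 4.** *One can construct a 2RFT $\mathrm{Map}(T_f,T_g)$ with $\|T_f\|+\|T_g\|+3$ states that accepts a call list if and only if $T_i(u)$ is defined for each block $\langle_i u\rangle_i$. Its output is then the concatenation of these values. The same holds for a single transducer $T_f$.*

*Proof.* Delete the $\vdash$-transitions that enter a backward state, since no accepting run uses them. Take the disjoint union of the machines, and rename the endmarkers of $T_i$ to $\langle_i$ and $\rangle_i$.

Add three forward states, with transitions $q_I\xrightarrow{\vdash}s\xrightarrow{\dashv}q_F$. Let the $\langle_i$-transition leaving the initial state of $T_i$ leave $s$ instead. Let the $\rangle_i$-transition entering the final state of $T_i$ enter $s$ instead. The result is reversible.

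From $s$, in front of a block $\langle_i u\rangle_i$, the machine follows the run of $T_i$ on ${\vdash}u{\dashv}$. It can leave the block only to the right and in state $s$. It does so exactly when $T_i$ accepts. ∎

## 3 Transducer expressions and their semantics

We recall the definitions of [4]. An RTE is either *basic*, of the form $e\triangleright v$, or *compound*, of one of the forms
$$
f+g,\quad f\cdot g,\quad f\cdot_r g,\quad f^\star,\quad f_r^\star,\quad f\odot g,\quad [e,f]^{k\star},\quad [e,f]_r^{k\star}.
$$
Here $e$ is a regular expression over $\Sigma$, $v$ is an output word, and $k\ge1$. The RTEs $f$ and $g$ are the *arguments*, and we regard them as distinct even if they are equal as expressions. The subscript $r$ denotes a *reverse* operator. It does not affect size or width, which are as follows.

| $h$ | size $\lvert h\rvert$ | width $\mathrm{wd}(h)$ |
|---|---|---|
| $e\triangleright v$ | $\mathrm{nl}(e)+2+\max(1,\lvert v\rvert)$ | $1$ |
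| $f+g,\ f\cdot g$ | $\lvert f\rvert+\lvert g\rvert+1$ | $\max(\mathrm{wd}(f),\mathrm{wd}(g))$ |
| $f^\star$ | $\lvert f\rvert+1$ | $\mathrm{wd}(f)$ |
| $f\odot g$ | $\lvert f\rvert+\lvert g\rvert+1$ | $\mathrm{wd}(f)+\mathrm{wd}(g)$ |
| $[e,f]^{k\star}$ | $\mathrm{nl}(e)+\lvert f\rvert+k+2$ | $k\,\mathrm{wd}(f)+2$ |

### 3.1 Relational and functional semantics

We put the clauses of [4, Section 3] in a common form. The domain $\mathrm{dom}(h)$ is the set of words that have a *decomposition* for $h$. Each decomposition has a sequence of *calls*.

| $h$ | decompositions of $w$ | calls |
|---|---|---|
| $e\triangleright v$ | one, if $w\in L(e)$ | none |
| $f+g$ | each $i\in\{f,g\}$ with $w\in\mathrm{dom}(i)$ | $(i,w)$ |
| $f\cdot g$ | $w=u_1u_2$ with $u_1\in\mathrm{dom}(f)$ and $u_2\in\mathrm{dom}(g)$ | $(f,u_1),(g,u_2)$ |
| $f^\star$ | $w=u_1\cdots u_n$ with $n\ge0$ and all $u_i\in\mathrm{dom}(f)$ | $(f,u_1),\dots,(f,u_n)$ |
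| $f\odot g$ | one, if $w\in\mathrm{dom}(f)\cap\mathrm{dom}(g)$ | $(f,w),(g,w)$ |
| $[e,f]^{k\star}$ | $w=u_1\cdots u_n$ with $n\ge0$, all $u_i\in L(e)$ and all windows in $\mathrm{dom}(f)$ | $f$ on each window, from left to right |

The *windows* are the words $u_i\cdots u_{i+k-1}$ for $1\le i\le n-k+1$, so there are none if $n<k$. Factors may be empty. A reverse operator has the same decompositions, with the calls in the opposite order.

The *relational semantics* of a basic expression maps each $w\in L(e)$ to $\{v\}$. For compound $h$, the set $[\![h]\!]^R(w)$ is the union, over all decompositions of $w$, of
$$
[\![f_1]\!]^R(w_1)\cdots[\![f_m]\!]^R(w_m),
$$
where $(f_1,w_1),\dots,(f_m,w_m)$ are the calls.

The *unambiguous domain* $\mathrm{udom}(h)$ consists of the words that have exactly one decomposition, and whose calls all satisfy $w_i\in\mathrm{udom}(f_i)$. For these words $[\![h]\!]^R(w)$ is a singleton, by induction. Its element is the value of the *unambiguous semantics* $[\![h]\!]^U$, which is undefined elsewhere. Thus, for compound $h$ and $w\in\mathrm{udom}(h)$,
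$$
[\![h]\!]^U(w)=[\![f_1]\!]^U(w_1)\cdots[\![f_m]\!]^U(w_m).\tag{1}
$$

### 3.2 Main results

**Theorem 5.** *For every RTE $h$, one can construct a 2RFT with $2^{O(|h|^{\mathrm{wd}(h)+1})}$ states that computes $[\![h]\!]^U$. In particular, the number of states is $2^{O(|h|^{2\,\mathrm{wd}(h)})}$. It is $2^{O(|h|^2)}$ if $h$ contains no Hadamard product, $k$-star or reverse $k$-star.*

The last two bounds are those of [4, Theorem 5]. There they are derived from [4, Theorem 4], which is the following statement with the constant $5$ in place of $3$.

**Theorem 6.** *For every RTE $h$, one can construct a one-way nondeterministic transducer $\mathcal P_h$, the parser, and a 2RFT $\mathcal E_h$, the evaluator, with the following properties.*

1. *Every output $\alpha$ of $\mathcal P_h$ on $w$ satisfies $\pi(\alpha)=w$. There is an output if and only if $w\in\mathrm{dom}(h)$, and exactly one if and only if $w\in\mathrm{udom}(h)$.*
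2. *$[\![h]\!]^R=\mathcal E_h\circ\mathcal P_h$.*
3. *$\|\mathcal P_h\|\le|h|^{\mathrm{wd}(h)}$ and $\|\mathcal E_h\|\le3|h|\,\mathrm{wd}(h)$. Without $k$-stars and reverse $k$-stars, $\|\mathcal E_h\|\le3|h|$.*

As in [4], the parser uses no endmarkers and may write without reading.

Our proof of Theorem 5 uses instead a statement about the outermost operator alone. The *call list* of a decomposition is obtained by writing each call $(i,u)$ as $\langle_i u\rangle_i$.

**Proposition 7.** *For every RTE $h$, one can construct an NFA with $N_h<|h|^{\mathrm{wd}(h)}$ states for a language $K_h$ of marked words, and a program $\rho_h$ with at most $|h|$ registers, such that:*

1. *for every $w$, the words of $K_h\cap\pi^{-1}(w)$ are in bijection with the decompositions of $w$;*
2. *$\rho_h$ maps each word of $K_h$ to the call list of its decomposition, or to $v$ if $h=e\triangleright v$.*

Sections 4–6 prove this by structural induction. For an argument $f$, item 1 gives $\pi(K_f)=\mathrm{dom}(f)$. Erasing marks therefore gives an NFA $D_f$ for $\mathrm{dom}(f)$ with $N_f$ states, and this is all we use of the induction hypothesis. We write $W=\mathrm{wd}(h)$, and $x$ for the output register of $\rho_h$.

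## 4 Rational operators and reverse products

We encode a decomposition by ending each factor with a mark. The bijection of item 1 is then immediate.

| $h$ | $K_h$ | $N_h$ |
|---|---|---|
| $e\triangleright v$ | $L(e)\,\#$ | $\mathrm{nl}(e)+2$ |
| $f+g$ | $\mathrm{dom}(f)\,\#_f\ \cup\ \mathrm{dom}(g)\,\#_g$ | $N_f+N_g+1$ |
| $f\cdot g,\ f\cdot_r g$ | $\mathrm{dom}(f)\,\#_f\ \mathrm{dom}(g)\,\#_g$ | $N_f+N_g+1$ |
| $f^\star,\ f^\star_r$ | $(\mathrm{dom}(f)\,\#_f)^*$ | $N_f+1$ |

**Automaton.** Take the Glushkov automaton of $e$, or the automata for the domains of the arguments. Add a state $t$, which becomes the only final state. The marks lead from the former final states to $t$. The exception is the product, where $\#_f$ leads to the initial states of $D_g$, which cease to be initial. For a star, $t$ is also the only initial state, and has $\varepsilon$-transitions to the initial states of $D_f$.

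The bounds hold because
$$
\mathrm{nl}(e)+2<|h|,\qquad N_f+N_g+1<|f|^W+|g|^W\le|h|^W,\qquad N_f+1\le|f|^W<|h|^W .
$$

**Program.** For $e\triangleright v$, the mark performs $x:=v$ and letters do nothing. In the other cases, a letter $a\in\Sigma$ performs $y:=ya$, and the mark $\#_i$ performs $x:=x\langle_i y\rangle_i$ and $y:=\varepsilon$. A reverse operator uses $x:=\langle_i y\rangle_i\,x$ instead.

## 5 Hadamard product

For $h=f\odot g$, let $K_h=(\mathrm{dom}(f)\cap\mathrm{dom}(g))\,\#$.

**Automaton.** The product of $D_f$ and $D_g$, with one new final state, gives
$$
N_h=N_fN_g+1<(N_f+1)(N_g+1)\le|h|^{\mathrm{wd}(f)+\mathrm{wd}(g)}=|h|^W .
$$

**Program.** A letter $a\in\Sigma$ performs $y_1:=y_1a$ and $y_2:=y_2a$. The mark performs $x:=\langle_f y_1\rangle_f\langle_g y_2\rangle_g$ and empties $y_1$ and $y_2$.

## 6 The $k$-star and its reverse

Let $h$ be $[e,f]^{k\star}$ or its reverse. We encode a decomposition $w=u_1\cdots u_n$ as
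$$
u_1m_1\cdots u_nm_n,\qquad\text{where } m_i=\diamond \text{ for } i<k \text{ and } m_i=\# \text{ for } i\ge k .
$$
Thus $\#$ marks the end of a window. The encoding is injective, even when factors are empty. Let $K_h$ be the set of encodings.

**Automaton.** We keep a queue of $k$ runs of $D_f$. Let $I$ and $F$ be the sets of initial and final states of $D_f$. Add to $D_f$ two *idle* states $\top$ and $\bot$, which loop on all letters of $\Sigma$ and take part in no other transition. They pad the queue at the beginning and at the end of the input.

A state of the new NFA is a tuple $(q,p_1,\dots,p_k)$. Here $q$ is a state of the Glushkov automaton of $e$, whose initial state is $q_0$. Each *slot* $p_j$ holds a state of $D_f$ or an idle state.

- The initial states are $(q_0,\top,\dots,\top,p)$ with $p\in I\cup\{\bot\}$.
- On a letter of $\Sigma$, all components move.
- If $q$ is final and $p\in I\cup\{\bot\}$, there is a transition $(q,p_1,\dots,p_k)\to(q_0,p_2,\dots,p_k,p)$ on $\diamond$ when $p_1=\top$, and on $\#$ when $p_1\in F$.
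- A state is final if $q=q_0$ and all slots are idle.

We check that this NFA accepts $K_h$. The first component forces the input to have the form $u_1m_1\cdots u_nm_n$, with $u_i\in L(e)$ and marks $m_i$. The marks with $i<k$ remove the initial copies of $\top$, so they must be $\diamond$.

For $1\le i\le n+1$, call *thread $i$* the run that starts in slot $k$ after $i-1$ marks. It moves down one slot at each mark.

- If $i\le n-k+1$, the thread reads exactly $u_i\cdots u_{i+k-1}$ and is removed by $m_{i+k-1}$. This is possible if and only if the thread is an accepting run of $D_f$ and the mark is $\#$.
- If $i>n-k+1$, the thread is still present at the end. It must then be idle, which means that it was started in $\bot$.

The threads are chosen independently, so the accepted words are exactly those of $K_h$. Since $N_f+2\le|f|^{\mathrm{wd}(f)}+1\le|h|^{\mathrm{wd}(f)}$, we have
$$
N_h=(\mathrm{nl}(e)+1)(N_f+2)^k<|h|^{1+k\,\mathrm{wd}(f)}=|h|^{W-1}.\tag{2}
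$$

**Program.** The registers are $x,y_1,\dots,y_k$. A letter of $\Sigma$ is appended to every $y_j$. Both marks perform the shift
$$
y_j:=y_{j+1}\quad(j<k),\qquad y_k:=\varepsilon .
$$
At the same time, $\#$ performs $x:=x\langle_f y_1\rangle_f$, or $x:=\langle_f y_1\rangle_f\,x$ for the reverse operator.

Just before $m_i$, the register $y_j$ holds $u_{i-k+j}\cdots u_i$, where factors of index at most $0$ are empty. So at each $\#$, the register $y_1$ holds the window that ends there, and $x$ collects the call list. This completes the proof of Proposition 7. ∎

## 7 A reversible transducer for the unambiguous semantics

*Proof of Theorem 5.* We construct a 2RFT $T_h$ for $[\![h]\!]^U$ by induction, using Lemmas 2–4 and composing by Theorem 1. For basic $h$, take $\rho_h\circ\mathrm{sel}_{K_h}$. For compound $h$, take
$$
T_h=\mathrm{Map}(T_f,T_g)\circ\rho_h\circ\mathrm{sel}_{K_h},
$$
omitting $T_g$ if there is only one argument.

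By Proposition 7, $\mathrm{sel}_{K_h}(w)$ is defined if and only if $w$ has exactly one decomposition, and $\rho_h$ then produces its call list. By induction, $\mathrm{Map}(T_f,T_g)$ accepts this list if and only if every call $(f_i,w_i)$ has $w_i\in\mathrm{udom}(f_i)$. So the domain of $T_h$ is $\mathrm{udom}(h)$, and its output is the right-hand side of (1).

Let $S$ be the largest number of states of the transducer of an argument, with $S=1$ for basic $h$. The machines for $\mathrm{sel}_{K_h}$, $\rho_h$ and $\mathrm{Map}$ have at most $2^{O(|h|^W)}$, $2|h|+3$ and $5S$ states respectively. Hence
$$
\|T_h\|\le 2^{c|h|^W}S
$$
for an absolute constant $c$. Arguments have size at most $|h|-1$ and width at most $W$. By induction,
$$
\log_2\|T_h\|\le c|h|^W+c(|h|-1)^{W+1}\le c|h|^{W+1}.
$$
Finally, $W+1\le2W$, and $W=1$ when there is no Hadamard product, $k$-star or reverse $k$-star. ∎

**Remark.** In [4], reversal and duplication of the input may be added as basic functions of size $3$ and width $1$. The proof covers them with $K_h=\Sigma^*\#$. For reversal, a letter $a$ performs $x:=ax$. For duplication, use the program of Section 5, with a separator between $y_1$ and $y_2$ in place of the brackets.

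## 8 Parser and evaluator for the relational semantics

For Theorem 6 we reuse the constructions of Sections 4–6, but keep the marks of the arguments instead of erasing them.

*Proof of Theorem 6.* We construct an NFA with $N'_h<|h|^W$ states for a language $L_h$ of marked words. The words of $L_h\cap\pi^{-1}(w)$ are the *parsings* of $w$. We also construct a program with output register $x_h$, in which letters of $\Sigma$ do nothing. For basic $h$, we use the NFA and program of Section 4. For compound $h$, we ensure the following.

> $(*)$ The parsings of $w$ are in bijection with the choices of a decomposition of $w$ and of one parsing for each call. The value of a parsing is the concatenation of the values of the chosen parsings, in the order of the calls.

The arguments receive disjoint sets of marks and registers. The register $x_h$ and the marks of the outermost operator are new.

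*Sums, Cauchy products and stars.* In Section 4, replace $\mathrm{dom}(i)$ by $L_i$. The mark $\#_i$ performs $x_h:=x_hx_i$, or $x_h:=x_ix_h$ for a reverse operator, and empties all registers of $i$. The new marks delimit the parsings of the calls, so $(*)$ holds. The count of states is unchanged.

In the remaining cases, marks have *ranks*. A word is *sorted* if no mark is immediately followed by a mark of smaller rank. For $r$ ranks, an automaton with $r$ states checks this.

*Hadamard product.* Give rank $1$ to the marks of $f$ and rank $2$ to those of $g$. Let $L_h$ consist of the words $\beta\#$ such that $\beta$ is sorted, erasing the marks of $g$ gives a word of $L_f$, and erasing those of $f$ gives a word of $L_g$. The mark $\#$ performs $x_h:=x_fx_g$ and empties $x_f$ and $x_g$.

A parsing of $w$ for $f$ and one for $g$ come from exactly one sorted $\beta$, and they act on disjoint registers. So $(*)$ holds. The product automaton gives
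$$
N'_h=2N'_fN'_g+1<2|f|^{\mathrm{wd}(f)}|g|^{\mathrm{wd}(g)}\le(|f|+|g|)^W\le|h|^W .
$$

*The $k$-star and its reverse.* Use the NFA of Section 6, with the NFA for $L_f$ in place of $D_f$. Make $k$ copies of the marks and registers of $f$. A mark of copy $j$ has rank $j$, moves only slot $j$, and acts on the registers of copy $j$.

The marks $\diamond$ and $\#$ have rank $1$. For every register $y$ of $f$, they perform $y^{(j)}:=y^{(j+1)}$ for $j<k$, and $y^{(k)}:=\varepsilon$. At the same time, $\#$ appends $x_f^{(1)}$ to $x_h$, or prepends it for the reverse operator. Let $L_h$ be the set of sorted accepted words. This multiplies the count in (2) by $k<|h|$, so $N'_h<|h|^W$.

As in Section 6, a word of $L_h$ has the form $\beta_1m_1\cdots\beta_nm_n$, where the words $\pi(\beta_i)$ form a decomposition. For $i\le n-k+1$, thread $i$ reads a parsing $\alpha_i$ of the $i$th window. This parsing consists of the letters of $\Sigma$ and the marks of copy $k-t$ in $\beta_{i+t}$, for $0\le t<k$. The other threads are idle and read no marks.

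Conversely, fix a decomposition and parsings $\alpha_i$ of its windows. In a sorted word, a letter of $\Sigma$ must separate any mark of rank at least $2$ from the next $\diamond$ or $\#$. So the place of each mark of $\alpha_i$ is forced:

- if a letter of $\Sigma$ follows it in $\alpha_i$, it lies in the same $\beta_\ell$ as the first such letter, among the marks just before that letter;
- otherwise, it lies among the marks at the end of $\beta_{i+k-1}$.

This determines its rank. Within each such group of marks, sorting orders the different ranks, and marks of equal rank keep their order in the parsing they come from. The resulting word is sorted and accepted, which proves the bijection.

Finally, each thread starts with empty registers, and they move with it from slot to slot. When thread $i$ is removed, $x_f^{(1)}$ therefore holds the value of $\alpha_i$. This proves $(*)$.

*The machines.* The parser is the NFA for $L_h$, viewed as a transducer that copies letters of $\Sigma$ and writes marks without reading. One more state makes its initial state unique, so it has at most $|h|^W$ states. The evaluator is given by Lemma 3.

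Items 1 and 2 follow from $(*)$ by induction. In particular, every call has a parsing, so $w$ has exactly one parsing if and only if it has exactly one decomposition and each call has exactly one parsing.

Each operator adds one register, and the two $k$-stars also multiply the number of registers of their argument by $k$. By induction there are at most $|h|W$ registers, and at most $|h|$ if neither $k$-star occurs. Since $|h|\ge3$, Lemma 3 gives item 3. ∎

**Corollary 8.** *For every RTE $h$, one can construct a 2RFT with $2^{O(|h|^{\mathrm{wd}(h)})}$ states that computes $[\![h]\!]^U$.*

*Proof.* Take $\mathcal E_h\circ\mathrm{sel}_{L_h}$, using Lemma 2 and Theorem 1. ∎

## 9 Conclusion

The bound of [4] follows from two facts: top-level decompositions are described by small NFAs, and composing reversible transducers only multiplies their sizes. The first fact depends on the semantics of [4]. In the semantics of [2, 5], the domain of an argument already involves uniqueness conditions, and our bound on the NFAs no longer applies.

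The question raised in [4] of allowing composition inside expressions meets a similar obstacle. Composing the transducers is cheap, but the enclosing operator would need a small NFA for the domain of the composition.
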